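\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\dirac}[1]{\operatorname{Dirac}(#1)}
\newcommand{\bX}{\overline X}
\newcommand{\wh}{\widehat}
\newcommand{\R}{\mathbb R}

\title[Growth beyond the DOP condition]{Growth of cusp-uniform actions beyond the Dal'bo--Otal--Peign\'e condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cusp-uniform action of divergent type has purely exponential growth exactly when it satisfies the Dal'bo--Otal--Peign\'e condition. We compute the growth when this condition fails, and for actions of convergent type, under regularity assumptions on the parabolic subgroups alone. In hyperbolic spaces we find its order of magnitude. In CAT$(-1)$ spaces we find exact asymptotics. For divergent actions these are given by the renewal function of an explicit measure attached to the cusps, which also gives the mixing rate of the infinite Bowen--Margulis--Sullivan measure. Such asymptotics were known for Schottky products. Our main tool is a count of geodesics with one marked point, which needs no symbolic coding. As an application, for $0<\beta\le1$ every cusped hyperbolic manifold of finite volume carries a negatively curved metric of finite volume with asymptotically $\beta e^{\delta R}/(\delta R)$ closed geodesics of length at most $R$.
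\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let a group $G$ act properly by isometries on a proper geodesic hyperbolic space $(X,d)$, with infinite limit set $\Lambda$. The action is \emph{cusp-uniform} if there is an invariant family of open horoballs, centered at the parabolic points, such that $G$ is cocompact on the part of the convex hull of $\Lambda$ lying outside them. The basic examples are geometrically finite groups acting on Hadamard manifolds of pinched negative curvature. We ask how fast an orbit of such an action grows.

Fix $o\in X$. Put $|g|=d(o,go)$ and $N_H(R)=\sharp\{g\in H:|g|\le R\}$ for $H\subset G$. Let $\delta>0$ be the critical exponent of the Poincar\'e series $\sum_g e^{-s|g|}$. The group is \emph{divergent} or \emph{convergent} according to the behaviour of this series at $s=\delta$. Throughout, the action is cusp-uniform with at least one cusp, and $\delta<\infty$.

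Let $P_1,\dots,P_k$ represent the conjugacy classes of maximal parabolic subgroups, with fixed points $\xi_1,\dots,\xi_k$. The letter $p$ ranges over the disjoint union of the $P_j$. The cusps are described by
\[
f(t)=e^{-\delta t}\sum_jN_{P_j}(t),\qquad T(t)=\sum_{|p|>t}e^{-\delta|p|},\qquad m(t)=\sum_p\min(|p|,t)\,e^{-\delta|p|}.
\]
These sums are finite (Proposition \ref{conv}), and $m(t)=\int_0^tT$. The \emph{Dal'bo--Otal--Peign\'e (DOP) condition} says that $m$ is bounded.

For divergent groups acting on manifolds, this condition is equivalent to the finiteness of the Bowen--Margulis--Sullivan (BMS) measure \cite{DOP}. Roblin \cite{Rob} proved that $N_G(R)\sim ce^{\delta R}$ if that measure is finite, and that $N_G(R)=o(e^{\delta R})$ otherwise. Yang \cite{Yang} showed for all divergent cusp-uniform actions that the DOP condition is equivalent to $N_G(R)\asymp e^{\delta R}$. These theorems do not say what the growth is when it is not purely exponential.

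\subsection{The order of growth}
A positive measurable function $f_*$ is \emph{regularly varying} of index $\alpha$ if $f_*(xt)/f_*(t)\to x^\alpha$ as $t\to\infty$, for all $x>0$. We call $f_*$ \emph{subexponential} if $\log f_*$ is locally bounded on $[0,\infty)$, if $f_*(t+x)/f_*(t)\to1$ locally uniformly in $x$, and if
\begin{equation}\label{subexp}
\lim_{A\to\infty}\limsup_{t\to\infty}\frac1{f_*(t)}\int_A^{t-A}f_*(x)f_*(t-x)\,dx=0.
\end{equation}
Both limits hold for integrable regularly varying functions, and for $\exp(-t^c)$ with $0<c<1$.

\begin{thm}\label{coarse}
The following hold for $R\ge1$.
\begin{enumerate}
\item If $G$ is divergent, then $\sum_{|g|\le R}e^{-\delta|g|}\asymp R/m(R)$.
\item If $G$ is divergent and $f(t)\prec T(t)/t$ for $t\ge1$, then $N_G(R)\prec e^{\delta R}/m(R)$. If moreover $f(t)\asymp T(t)/t$, then $N_G(R)\asymp e^{\delta R}/m(R)$.
\item If $G$ is divergent and $f$ is comparable to a regularly varying function of index $-1$, then $N_G(R)\asymp e^{\delta R}f(R)/T(R)^2$.
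\item If $G$ is convergent and $f$ is comparable to a subexponential function, then $N_G(R)\asymp e^{\delta R}f(R)$.
\end{enumerate}
\end{thm}

For instance, if $f(t)\asymp t^{-1-\beta}$ with $\beta>0$, then for large $R$
\[
e^{-\delta R}N_G(R)\asymp
\begin{cases}
1&\text{if $G$ is divergent and }\beta>1,\\
1/\log R&\text{if $G$ is divergent and }\beta=1,\\
R^{\beta-1}&\text{if $G$ is divergent and }\beta<1,\\
R^{-1-\beta}&\text{if $G$ is convergent.}
\end{cases}
\]

\subsection{Exact asymptotics}
Now let $X$ be CAT$(-1)$ and $\bX=X\cup\partial X$. Write $(x|y)$ for the Gromov product at $o$, and $B_\xi(x)=d(o,x)-2(x|\xi)$ for the Busemann function of $\xi\in\partial X$.

If $G$ is divergent, let $\mu$ be the Patterson--Sullivan probability measure at $o$. The measure $e^{2\delta(\eta|\xi_j)}d\mu(\eta)$ is $P_j$-invariant. Let $\sigma_j\in(0,\infty)$ be its mass modulo $P_j$, that is, the integral of a nonnegative function whose $P_j$-translates sum to $1$ on $\Lambda\setminus\{\xi_j\}$. Define the \emph{cusp measure} $\nu$ and the function $\Phi$ by
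\[
\nu_j=\sum_{p\in P_j}e^{-\delta|p|}\dirac{|p|},\qquad \nu=\sum_j\sigma_j^2\nu_j,\qquad \Phi(z)=\int(1-e^{-zt})\,d\nu(t).
\]
The first result needs no regularity of the cusps.

\begin{thm}\label{poincare}
Let $X$ be CAT$(-1)$. If $G$ is divergent and the DOP condition fails, then $\sum_ge^{-(\delta+s)|g|}\sim1/\Phi(s)$ as $s\downarrow0$.
\end{thm}

The function $1/\Phi$ is the Laplace transform of the \emph{renewal measure}
\[
V=\sum_{n\ge0}\|\nu\|^{-n-1}\nu^{*n}.
\]
Put $v(t)=V[t,t+1]$. The main theorem compares the orbit with $V$ on intervals of bounded length.

\begin{defn}
The cusps are \emph{regular} if
\begin{itemize}
\item[(R1)] $f(t)\prec T(t)/t$ for $t\ge1$, and
\item[(R2)] $\limsup_{t\to\infty}m(Kt)/m(t)<K$ for some $K>1$.
\end{itemize}
\end{defn}

Let $\phi^t$ be the geodesic flow on the space $SX$ of parametrized geodesic lines. The BMS measure on $SX$ is $d\mathfrak m=e^{2\delta(\xi|\eta)}d\mu(\xi)\,d\mu(\eta)\,d\tau$.

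\begin{thm}[Main Theorem]\label{main}
Let $X$ be CAT$(-1)$, let $G$ be divergent, and let the $P_j$ be finitely generated. Suppose that the cusps are regular and that the DOP condition fails. Then $v(R)\asymp1/m(R)$ for large $R$, and the following hold as $R\to\infty$.
\begin{enumerate}
\item $N_G(R)\sim\delta^{-1}v(R)\,e^{\delta R}$.
\item For every $F\in C_c(\bX\times\bX\times\R)$,
\[
\frac1{v(R)}\sum_ge^{-\delta|g|}F(go,g^{-1}o,R-|g|)\longrightarrow\int F\,d\mu\,d\mu\,dt.
\]
\item For all $\Psi_1,\Psi_2\in C_c(SX)$,
\[
\frac1{v(R)}\sum_g\int\Psi_1\cdot(\Psi_2\circ g^{-1}\circ\phi^R)\,d\mathfrak m\longrightarrow\mathfrak m(\Psi_1)\,\mathfrak m(\Psi_2).
\]
\end{enumerate}
\end{thm}

Statement (3) says that the flow on $G\backslash SX$ mixes at the rate $v$. In pinched negative curvature the $P_j$ are automatically finitely generated.

Let $\pi(R)$ count the conjugacy classes of primitive hyperbolic elements of translation length at most $R$.

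\begin{cor}\label{regvar}
In Theorem \ref{main}, replace \emph{(R2)} by the assumption that $\nu(t,\infty)$ is regularly varying of index $-\beta$, where $0<\beta\le1$. Put $m_\nu(R)=\int\min(t,R)\,d\nu(t)$. Then
\[
N_G(R)\sim\frac{e^{\delta R}}{\delta\,\Gamma(\beta)\Gamma(2-\beta)\,m_\nu(R)}.
\]
If $G$ is torsion-free, then $\pi(R)\sim\beta\,e^{\delta R}/(\delta R)$.
\end{cor}

In the two remaining cases of Theorem \ref{coarse}, one long excursion into a cusp governs the growth.

\begin{thm}\label{onejump}
Let $X$ be CAT$(-1)$, and suppose that $N_{P_j}(R)/\sum_lN_{P_l}(R)$ converges for each $j$.
\begin{enumerate}
\item If $G$ is convergent and $f$ is subexponential, then
\[
N_G(R)\sim\sum_jE_j^2N_{P_j}(R),\qquad E_j=\sum_{a\in G/P_j}e^{-\delta B_{\xi_j}(a^{-1}o)}.
\]
\item If $G$ is divergent and $f$ is regularly varying of index $-1$, then
\[
N_G(R)\sim\nu(R,\infty)^{-2}\sum_j\sigma_j^2N_{P_j}(R).
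\]
\end{enumerate}
\end{thm}

The hypotheses of the Main Theorem are met by lattices in every dimension.

\begin{thm}\label{examples}
Let $M$ be a noncompact real hyperbolic manifold of finite volume and dimension $n\ge2$, and let $0<\beta\le1$. Then $M$ carries a complete metric of finite volume and pinched negative curvature for which $G=\pi_1M$ is divergent and $N_{P_j}(R)\sim c_je^{\delta R}R^{-1-\beta}$ with $c_j>0$. For this metric,
\[
\pi(R)\sim\beta\,\frac{e^{\delta R}}{\delta R},\qquad
N_G(R)\sim\begin{cases}c\,e^{\delta R}R^{\beta-1}&\text{if }\beta<1,\\ c\,e^{\delta R}/\log R&\text{if }\beta=1.\end{cases}
\]
\end{thm}

\subsection{Earlier work and the method}
Convergent geometrically finite groups were constructed in \cite{DOP}, and divergent ones with infinite BMS measure in \cite{Pei}. The closest work to ours is Vidotto's memoir \cite{Vid}. It treats mixing, orbit counting and closed geodesics for divergent Schottky products with regularly varying tails, using a local bound like (R1). The rates in Corollary \ref{regvar} and the constant $\beta$ appear there. Peign\'e, Tapie and Vidotto \cite{PTV} obtained asymptotics for a family of convergent Schottky products. Dal'bo, Peign\'e, Picaud and Sambusetti \cite{DPPS} constructed convergent lattices in all dimensions and divergent ones without parabolic gap in dimension two, and found the order of growth for a class of such surfaces. These counting results rely on symbolic coding and transfer operators. Here $G$ need not split as a free product, and the Main Theorem does not require regular variation.

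The model is the renewal theorem with infinite mean of Garsia--Lamperti, Erickson and Doney \cite{GaL,Eri,Don}, and (R1) is Doney's condition. For independent increments some local condition is necessary when $\beta\le1/2$ \cite{CD}, and none is needed when $\beta>1/2$. Our proof uses (R1) in both ranges.

\begin{rem}[on the proof]
We mark a point on $[o,go]$ and cut out the excursion containing it. This gives analogues of two classical identities for renewal measures, recalled in \eqref{scalar}. Only three pieces are ever concatenated, so errors do not accumulate. Related differential inequalities for Green functions were used by Gou\"ezel--Lalley \cite{GL} and Dussaule \cite{Dus}. The passage from Laplace transforms to local asymptotics exploits a triple convolution, as in the proof of Hal\'asz's theorem in \cite{GHS}.
\end{rem}

\subsection{Organization of paper}
Section \ref{S2} contains the marking lemma, from which Theorem \ref{coarse} is deduced in Section \ref{S3}. Section \ref{S4} refines the lemma in CAT$(-1)$ spaces and proves Theorems \ref{poincare} and \ref{onejump}. Section \ref{S5} prepares the analysis needed for the Main Theorem, which is proved in Section \ref{S6}. Section \ref{S7} proves Corollary \ref{regvar} and Theorem \ref{examples}.

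\section{Preliminaries}\label{S2}

\subsection{Notations and conventions}
\begin{enumerate}
\item We write $x\prec y$ if $x\le Cy$ for a constant $C$, and $x\asymp y$ if $x\prec y\prec x$. The value of $C$ may change from line to line.
\item Measures on $\R$ are supported in a right half-line, and $\wh L(z)=\int e^{-zt}dL(t)$. A measure $L$ is \emph{translation bounded} if $\sup_t|L|[t,t+1]<\infty$.
\item We put $h(t)=t/m(t)$ and
\[
U=\sum_ge^{-\delta|g|}\dirac{|g|},\quad u(t)=e^{-\delta t}N_G(t),\quad w(t)=e^{-\delta t}\sum_{|p|\le t}(1+|p|).
\]
The functions $f,T,u,w$ are taken to be zero for $t<0$. Thus $\wh U(s)$ is the Poincar\'e series at $\delta+s$.
\item We put $d\omega_j(t)=t\,d\nu_j(t)$ and, when $\nu$ is defined, $d\omega(t)=t\,d\nu(t)$.
\end{enumerate}
Since $m$ is concave and increasing, $h$ is nondecreasing, and both functions at most double when $t$ doubles. We have $U[t-1,t]\prec u(t)$ and $\omega_j[t-1,t]\prec w(t)$. Summing over the smaller of two lengths gives
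\begin{equation}\label{UU}
(U*U)[t-1,t]\prec U[0,t]\sup_{[t/2,t]}u.
\end{equation}
For Karamata's theorems on regular variation we refer to \cite[\S\S1.5--1.7]{BGT}.

\subsection{Horoballs}
If $\gamma:[0,l]\to X$ is a geodesic from $x$ to $y$, approximation by a tree gives
\begin{equation}\label{Vshape}
B_\xi(\gamma(t))=\max\{B_\xi(x)-t,\ B_\xi(y)-l+t\}+O(1).
\end{equation}
We use the following standard facts; see \cite[Sections 5 and 6]{Bow} and \cite[Section 2]{Yang}. After shrinking, the horoballs are pairwise disjoint, locally finite, and disjoint from $Go$. They are the translates of horoballs $Y_j$ with stabilizers $P_j$. There is a constant $D$ with the following two properties.
\begin{itemize}
\item[(H1)] Let $x$ lie on a geodesic with endpoints in $Go\cup\Lambda$. If $x$ is in no horoball, then $d(x,Go)\le D$. If $x\in\partial(gY_j)$, then $d(x,gP_jo)\le D$.
\item[(H2)] The point at time $t$ on $[o,po]$ has distance at least $\min(t,|p|-t)-D$ from $Go$.
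\end{itemize}
The second follows from \eqref{Vshape}, because $B_{\xi_j}$ is bounded on $P_jo$ and bounded below on $Go$. A time at which a geodesic lies in no horoball is called \emph{thick}.

\subsection{Marked geodesics}

\begin{lem}[Marking lemma]\label{mark}
There is a constant $C_0\ge1$ with the following properties.
\begin{enumerate}
\item If $g\in G$ and $0\le\tau\le|g|$, then $g=apb$ for some $a,b\in G$ and some $p$ with
\[
|a|+|p|+|b|\le|g|+C_0,\qquad |a|-C_0\le\tau\le|a|+|p|+C_0.
\]
\item To every triple $(a,p,b)$ one can assign $g\in G$ with $\bigl||g|-|a|-|p|-|b|\bigr|\le C_0$ so that, for all $g$ and $\tau$, at most $C_0$ triples assigned to $g$ satisfy $|a|\le\tau\le|a|+|p|+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma$ parametrize $[o,go]$, with $\gamma(t)=go$ for $t\ge|g|$.

(1) If $\tau$ is thick, take $ao$ within $D$ of $\gamma(\tau)$ and $p=1$. Otherwise let $(t_1,t_2)\ni\tau$ be the maximal interval spent in one horoball. By (H1) there are $a$ and $p$ with $ao$ and $apo$ within $D$ of $\gamma(t_1)$ and $\gamma(t_2)$. In both cases put $b=(ap)^{-1}g$.

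(2) Let $s_1,s_2,s_3$ be large powers of three independent hyperbolic elements. The products $(s_lo|s_{l'}o)$ and $(s_l^{-1}o|s_{l'}^{-1}o)$, for $l\ne l'$, are bounded independently of the power. So, given $x,y\in X$, at most one $l$ makes $(x|s_lo)$ large and at most one makes $(y|s_l^{-1}o)$ large. For a remaining $l$, hyperbolicity gives $d(x,s_ly)\ge d(x,o)+d(o,y)-C$. Using this twice, choose $s',s\in\{s_1,s_2,s_3\}$ such that $g=asps'b$ has $|g|=|a|+|p|+|b|+O(1)$.

Put $t_1=|a|$ and $t_2=|a|+|p|$. The points $aso$ and $aspo$ lie within a constant $C_1$ of $\gamma(t_1)$ and $\gamma(t_2)$. Hence $t_1,t_2$ belong to $Z=\{t\ge0:d(\gamma(t),Go)\le C_1\}$. By (H2) and fellow travelling, $Z$ misses $(t_1+C_2,t_2-C_2)$ for a constant $C_2$.

Suppose that $t_1\le\tau\le t_2+1$. Then $t_1$ is within $C_2+1$ of $\tau$ or of $\sup\{t\in Z:t<\tau-1-C_2\}$. Likewise $t_2$ is within $C_2+1$ of $\tau$ or of $\inf\{t\in Z:t>\tau+C_2\}$. Given $g$ and $\tau$, properness leaves boundedly many choices for $as$ and $asp$, and therefore for the triple.
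\end{proof}

\section{Coarse growth functions}\label{S3}

\subsection{Two convolution estimates}
Let $\mathcal S(\tau)$ be the set of pairs $(a,p)$ with $|a|-C_0\le\tau\le|a|+|p|+C_0$, and put
\[
S_s(\tau)=\sum_{(a,p)\in\mathcal S(\tau)}e^{-s(|a|+|p|-C_0)}.
\]

\begin{lem}\label{criterion}
If $S_s(\tau)<1$ for some $\tau\ge2C_0$, then the Poincar\'e series converges at $s$. If it converges at $s$, then $S_s(\tau)\to0$ as $\tau\to\infty$.
\end{lem}

\begin{proof}
In Lemma \ref{mark}(1) we have $|b|\le|g|$ when $\tau\ge2C_0$. So the partial sums $Z(R)=\sum_{|g|\le R}e^{-s|g|}$ satisfy $Z(R)\le Z(\tau)+S_s(\tau)Z(R)$. Conversely, $S_s(\tau)$ is bounded by a tail of the double series over all $(a,p)$.
\end{proof}

\begin{prop}\label{conv}
We have $U*(T+f)\prec1$. In particular $T(0)<\infty$ and $u\prec1$. If $G$ is divergent, then
\begin{equation}\label{exit}
\bigl(U*(T+f)\bigr)(t)\asymp1\qquad(t\ge0).
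\end{equation}
In all cases, for $t\ge1$,
\begin{equation}\label{triple}
(U*U*w)(t-C_0)\prec t\,u(t)\prec(U*U*w)(t+C_0)+te^{-\delta t/2}.
\end{equation}
\end{prop}

\begin{proof}
For $0<s\le1$, Lemma \ref{mark}(2) gives
\[
\wh U(s)\sum_{|a|\le\tau\le|a|+|p|+1}e^{-(\delta+s)(|a|+|p|)}\prec\wh U(s).
\]
Cancel $\wh U(s)$ and let $s\downarrow0$. The resulting sum $S'(\tau)$ is bounded in $\tau$. Hence
\[
\bigl(U*(T+f)\bigr)(t)=\sum_{|a|\le t}\sum_pe^{-\delta\max(t,|a|+|p|)}\le\sum_{n\ge0}e^{-\delta n}S'(t-n)\prec1.
\]
Also $u\le U*f$. For $t\ge3C_0$ the double sum is $\succ S_\delta(t-C_0)$, which is at least $1$ in the divergent case by Lemma \ref{criterion}. For smaller $t$, the term $a=p=1$ gives the lower bound in \eqref{exit}.

For \eqref{triple}, observe that
\[
e^{\delta t}(U*U*w)(t)=\sum_{|a|+|p|+|b|\le t}(1+|p|).
\]
Integrating Lemma \ref{mark}(2) over $\tau$ gives the first inequality. Integrating Lemma \ref{mark}(1) gives $\sum_{|g|\le t}|g|\prec e^{\delta t}(U*U*w)(t+C_0)$. The left side is at least $\frac t2(N_G(t)-N_G(t/2))$, and $N_G(t/2)\prec e^{\delta t/2}$.
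\end{proof}

\subsection{Proof of Theorem \ref{coarse}}
\textbf{(1).} The function $f$ is integrable, so $\int_0^R(T+f)\asymp m(R)$. Integrating \eqref{exit} over $[0,R]$ and over $[0,2R]$ gives $R\prec U[0,R]\,m(R)\prec R$.

\textbf{(2).} We have $w\le(1+t)f\prec T$. Hence
\begin{equation}\label{Uw}
U*w\prec1,\qquad (U*U*w)(t)\prec U[0,t]\asymp h(t),
\end{equation}
and \eqref{triple} gives $u\prec1/m$.

Next, $T(t-1)-T(t)\le e^\delta f(t)\prec T(t)/t$, so $T$ decays at most polynomially. Suppose that $f\asymp T/t$. Since $w(t)\ge\frac t2\bigl(f(t)-e^{-\delta t/2}f(t/2)\bigr)$, we get $w\asymp T+f$. Then \eqref{exit} and \eqref{triple} give $tu(t)\succ U[0,t-C_0]\asymp h(t)$ for large $t$.

\textbf{(3).} We have $T+f=\delta\int_t^\infty f$. By Karamata's theorem, $T$ is comparable to a function of index $0$, and $tf/T\to0$. Thus $U[0,t]\asymp1/T(t)$, and $w\asymp(1+t)f$ as above. Put $u_0=f/T^2$. Restricting both factors $U$ to $[0,t/4]$ in \eqref{triple} gives $u\succ u_0$.

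The part of $U*U$ in $[0,t/2]$ contributes $O(tu_0(t))$ to $(U*U*w)(t)$. By \eqref{UU}, the rest contributes
\begin{equation}\label{far}
O\Bigl(\frac{t^2f(t)}{T(t)}\sup_{[t/4,t]}u\Bigr)=o(t)\sup_{[t/4,t]}u.
\end{equation}
Therefore $u(t)\le Cu_0(t)+o(1)\sup_{[t/4,2t]}u$. For $\varepsilon>0$, the number $K_\varepsilon=\sup_{t\ge1}u(t)/(u_0(t)+\varepsilon)$ is finite. It satisfies $K_\varepsilon\le C+K_\varepsilon/2$ with $C$ independent of $\varepsilon$. Letting $\varepsilon\to0$ gives $u\prec u_0$.

\textbf{(4).} The bound $u\succ f$ is trivial. Let $f\asymp f_*$ with $f_*$ subexponential, and fix $\tau\ge2C_0$ with $S_\delta(\tau)<1/4$. Let $Q$ be the sum of the measures $e^{-\delta x}\dirac x$, where $x=|a|+|p|-C_0$ and $(a,p)\in\mathcal S(\tau)$. Then $\|Q\|<1/4$. Only finitely many $a$ occur, so $Q[x,x+1]\prec f_*(x)$. Lemma \ref{mark}(1) gives
\[
u(t)\le e^{-\delta t}N_G(\tau)+\int u(t-x)\,dQ(x).
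\]
Put $K(t)=\sup_{[0,t]}u/f_*$, fix a large $A$, and let $t$ be large. The range $x\le A$ contributes at most $\frac13K(t)f_*(t)$. By \eqref{subexp}, so does the range $A<x<t-A$. The range $x\ge t-A$ and the first term are $O(f_*(t))$. Hence $K(t)\le C+\frac23K(t)$, and $K$ is bounded. \qed

\section{Long excursions}\label{S4}

From now on $X$ is CAT$(-1)$. The Gromov product is then continuous on $\bX\times\bX$, and infinite only on the diagonal of $\partial X$. The function $B_j=B_{\xi_j}$ is $P_j$-invariant, and we take $Y_j$ to be one of its negative sublevel sets. The group $P_j$ acts properly on $\bX\setminus\{\xi_j\}$. Put
\[
q_j(x)=2(x|\xi_j),\qquad K_j=\{x\in\bX:q_j(x)\le2D\}.
\]
The set $K_j$ is compact and misses $\xi_j$. Applying (H1) to geodesics ending at $\xi_j$ shows that $P_jK_j$ contains $(Go\cup\Lambda)\setminus\{\xi_j\}$. So there is a nonnegative $\chi_j\in C_c(\bX\setminus\{\xi_j\})$ whose $P_j$-translates sum to $1$ on that set.

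\subsection{Cutting at a horoball}
The number $\lambda_j(a)=B_j(a^{-1}o)=|a|-q_j(a^{-1}o)$ depends only on $aP_j$. Choose a set $\mathcal A_j$ of coset representatives $a$ with $a^{-1}o\in K_j$, so that $|a|-2D\le\lambda_j(a)\le|a|$.

Given $g\in G$ and a horoball $Y$, write $Y=aY_j$ and $g^{-1}Y=bY_j$ with $a,b\in\mathcal A_j$. Then $g=apb^{-1}$ with $p\in P_j$. This is a bijection between pairs $(g,Y)$ and quadruples $(j,a,p,b)$.

\begin{lem}\label{add}
Let $g=apb^{-1}$ with $a^{-1}o,b^{-1}o\in K_j$. As $p\to\infty$ in $P_j$, uniformly in $a$ and $b$,
\[
|g|=\lambda_j(a)+|p|+\lambda_j(b)+o(1),\qquad (go|a\xi_j)\to\infty,\qquad(g^{-1}o|b\xi_j)\to\infty.
\]
\end{lem}

\begin{proof}
Put $x=a^{-1}o$ and $y=b^{-1}o$. Since $pK_j\to\xi_j$, we have
\[
d(x,py)-d(o,py)=d(o,x)-2(x|py)=B_j(x)+o(1).
\]
In the same way $d(p^{-1}o,y)-|p|=B_j(y)+o(1)$. Adding these gives the first claim. The second follows from $2(go|a\xi_j)=|g|+\lambda_j(a)-\lambda_j(b)$, and the third is symmetric.
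\end{proof}

Let $J_A(g,\tau)$ count the quadruples with $apb^{-1}=g$, $|p|>A$ and $\lambda_j(a)\le\tau\le\lambda_j(a)+|p|$.

\begin{lem}\label{J}
There is $C$ such that, for all large $A$ and all $g,\tau$,
\begin{multline*}
\bigl|J_A(g,\tau)-\mathbf 1_{[0,|g|]}(\tau)\bigr|\\
\le2\,\sharp\bigl\{(g',g''):g'g''=g,\ |g'|+|g''|\le|g|+C,\ \bigl||g'|-\tau\bigr|\le A+C\bigr\}.
\end{multline*}
\end{lem}

\begin{proof}
Busemann functions are $1$-Lipschitz. So $[o,go]$ spends time at most $|p|+4D$ in $Y=aY_j$, since $|g|-\lambda_j(a)-\lambda_j(b)\le|p|+4D$. If $|p|$ is large, then by \eqref{Vshape} and Lemma \ref{add} it enters $Y$ at time $\lambda_j(a)+O(1)$ and leaves at time $\lambda_j(a)+|p|+O(1)$.

The horoballs are disjoint. Hence $J_A\le2$, and $J_A(g,\tau)=\mathbf 1_{[0,|g|]}(\tau)$ unless $\tau$ is within $A+O(1)$ of a thick time. In that case (H1) supplies $g'$.
\end{proof}

For $\varphi\in C(\bX)$ and $F\in C_c(\bX\times\bX\times\R)$, define
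\begin{align*}
H_j^\varphi&=\sum_{a\in\mathcal A_j}\varphi(a\xi_j)e^{-\delta\lambda_j(a)}\dirac{\lambda_j(a)},\qquad H_j=H_j^1,\\
u_F(t)&=\sum_ge^{-\delta|g|}F(go,g^{-1}o,t-|g|).
\end{align*}
The measure $H_j$ counts horoballs. Its atoms are bounded shifts of atoms of $U$, with comparable weights, so upper bounds for $U$ apply to it.

Below, $\varepsilon_A$ denotes a quantity which tends to $0$ as $A\to\infty$. It may depend on the test functions, but not on $t$, $s$ or $r$.

\begin{prop}\label{local}
Let $F=\varphi\otimes\psi\otimes\kappa$ with $\varphi,\psi\in C(\bX)$ and $\kappa\in C_c(\R)$. Then
\begin{multline*}
t\,u_F(t)=\sum_j(H_j^\varphi*\omega_j*H_j^\psi*\kappa)(t)\\
+O\bigl(\varepsilon_A(U*U*w)(t+C)\bigr)+O_A\bigl((U*U)[t-C_A,t+C_A]\bigr).
\end{multline*}
\end{prop}

\begin{proof}
In each term of $tu_F(t)$, replace the factor $t$ first by $|g|$ and then by $\int J_A(g,\tau)\,d\tau$. By Lemma \ref{J}, the second error term covers both changes. We obtain
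\[
\sum_{(j,a,p,b),\ |p|>A}|p|\,e^{-\delta|g|}\varphi(go)\psi(g^{-1}o)\kappa(t-|g|),\qquad g=apb^{-1}.
\]
Replace $|g|$, $go$, $g^{-1}o$ by $\lambda_j(a)+|p|+\lambda_j(b)$, $a\xi_j$, $b\xi_j$. By Lemma \ref{add} and uniform continuity, this costs the first error term. The result is the stated convolution without its terms $|p|\le A$, and the second error term covers those.
\end{proof}

\subsection{The Poincar\'e series}
In this subsection $G$ is divergent and the DOP condition fails. By \cite[Th\'eor\`eme 1.7 and Corollaire 1.8]{Rob}, $\mu$ is the only probability measure on $\Lambda$ with $d\mu(g\eta)=e^{-\delta B_\eta(g^{-1}o)}d\mu(\eta)$ for all $g$. It is ergodic, has no atoms, and has support $\Lambda$. Note that $\sigma_j=\int\chi_je^{\delta q_j}d\mu$.

For $z=s+i\theta$ with $s>0$, consider the symmetric measure on $\bX\times\bX$
\[
M_z=\sum_ge^{-(\delta+z)|g|}\dirac{go,g^{-1}o}.
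\]
We may sum over $G/P_j$ by summing over $G$ with weight $\chi_j(g^{-1}o)$. Where this weight is nonzero, $(go|g\xi_j)=|g|-O(1)$. Hence, as $s\downarrow0$ with $\theta$ bounded,
\begin{equation}\label{HM}
\wh{H_j^\varphi}(z)=M_z\bigl(\varphi\otimes\chi_je^{(\delta+z)q_j}\bigr)+o(\wh U(s)).
\end{equation}

\begin{lem}\label{limit}
As $s\downarrow0$, we have $M_s/\wh U(s)\to\mu\otimes\mu$ and $\wh{H_j^\varphi}(s)/\wh U(s)\to\sigma_j\mu(\varphi)$.

More generally, let $M$ be a weak limit of $M_z/\wh U(s)$ along a sequence $z\to i\theta_0$, and let $\psi\in C(\bX)$. Then $M(\cdot\otimes\psi)=\rho\mu$, where $|\rho|$ is constant and
\begin{equation}\label{twist}
\rho(g\eta)=e^{-i\theta_0B_\eta(g^{-1}o)}\rho(\eta)\qquad\text{for all $g$ and almost all $\eta$.}
\end{equation}
\end{lem}

\begin{proof}
By divergence, $M$ is supported on $\Lambda\times\Lambda$. Substitute $gg'$ for the summation variable $g'$. As $g'o\to\eta$, we have $|gg'|-|g'|\to B_\eta(g^{-1}o)$, while $(gg')^{-1}o$ stays at distance $|g|$ from $g'^{-1}o$. So $\mu'=M(\cdot\otimes\psi)$ satisfies
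\[
d\mu'(g\eta)=e^{-(\delta+i\theta_0)B_\eta(g^{-1}o)}d\mu'(\eta).
\]
For real $z$ and $\psi\ge0$, uniqueness makes $\mu'$ a multiple of $\mu$. By symmetry $M=\mu\otimes\mu$, and \eqref{HM} gives the limit for $H_j^\varphi$. For complex $z$ it follows that $|\mu'|\le\|\psi\|_\infty\mu$. This gives $\rho$ and \eqref{twist}, and $|\rho|$ is constant by ergodicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poincare}]
Multiply Lemma \ref{J} by $e^{-(\delta+s)|g|}$, integrate in $\tau$, and sum over $g$. With Lemma \ref{add} this gives
\[
-\wh U'(s)=(1+O(\varepsilon_A))\sum_j\wh H_j(s)^2\int te^{-st}d\nu_j(t)+O_A\bigl(\wh U(s)^2\bigr).
\]
Here $\wh H_j\sim\sigma_j\wh U$. Since the DOP condition fails, $\Phi'(s)\to\infty$ as $s\downarrow0$. Letting $s\downarrow0$ and then $A\to\infty$, we get $(1/\wh U)'\sim\Phi'$. Both $1/\wh U$ and $\Phi$ tend to $0$ at $0$, so $1/\wh U\sim\Phi$.
\end{proof}

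Marking at an exponentially distributed time gives an analogue of the Maass--Selberg relation.

\begin{lem}\label{MS}
Let $z=s+i\theta$ with $\theta$ bounded, and let $0<s\le r\to0$. Then
\[
(M_z-M_{z+r})(\varphi\otimes\psi)=\sum_j\wh{H_j^\varphi}(z+r)\,\wh{H_j^\psi}(z)\int e^{-zt}(1-e^{-rt})\,d\nu_j(t)+o(\wh U(s)).
\]
\end{lem}

\begin{proof}
The left side equals $\sum_ge^{-(\delta+z)|g|}\varphi(go)\psi(g^{-1}o)\int_0^{|g|}re^{-r\tau}d\tau$. Make the same replacements as in Proposition \ref{local}. Lemma \ref{J} and the terms with $|p|\le A$ cost $O_A(r\wh U(r)\wh U(s))$. Lemma \ref{add} costs $O(\varepsilon_A\wh U(r)\Phi(r)\wh U(s))$. Finally $\wh U(r)\Phi(r)\to1$ and $r/\Phi(r)\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{onejump}}
Let $c_j=\lim e^{-\delta R}N_{P_j}(R)/f(R)$.

\textbf{(1).} The sums $E_j$ are finite because $G$ is convergent. For fixed $j,a,b$, Lemma \ref{add} gives
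\[
\sharp\{p\in P_j:|apb^{-1}|\le R\}=\bigl(c_je^{-\delta(\lambda_j(a)+\lambda_j(b))}+o(1)\bigr)e^{\delta R}f(R).
\]
The sets $aP_jb^{-1}$ for distinct $(j,a,b)$ have finite intersections, since $(go,g^{-1}o)\to(a\xi_j,b\xi_j)$ along each of them. This proves the lower bound.

For the upper bound, let $2A\le|g|\le R$. If $[o,go]$ has no thick time in $[A,|g|-A]$, then $g\in aP_jb^{-1}$ with $\lambda_j(a),\lambda_j(b)\le A$. There are finitely many such $(j,a,b)$. Otherwise $g=g'g''$ with $|g'|,|g''|\ge A-D$ and $|g'|+|g''|\le R+2D$. By Theorem \ref{coarse}(4), the number of these $g$ is $\prec e^{\delta R}\int_{A-C}^{R-A+C}f(x)f(R-x)\,dx$. Now apply \eqref{subexp}.

\textbf{(2).} Here $m\asymp tT$ is unbounded. Also $\nu(t,\infty)$ has index $0$ and is asymptotic to $\Phi(1/t)$. Theorem \ref{poincare}, Lemma \ref{limit} and Karamata's Tauberian theorem give
\[
(H_j*H_j)(-\infty,t]\sim\sigma_j^2\nu(t,\infty)^{-2}.
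\]
For $\kappa\in C_c(\R)$, the hypotheses give $(\omega_j*\kappa)(t)=(\delta c_j\int\kappa+o(1))\,tf(t)$.

Recall that $u\asymp u_0=f/T^2$. The part of $H_j*H_j$ in $[\varepsilon t,t/2]$ has mass $o(T(t)^{-2})$. By \eqref{far}, the part beyond $t/2$ contributes $o(tu_0(t))$ to the convolution in Proposition \ref{local}. The errors in that proposition are $O(\varepsilon_Atu_0)$ and $O_A(u_0/T)=o(tu_0)$, by \eqref{triple} and \eqref{UU}. Hence
\[
(U*\kappa)(t)=\Bigl(\delta\sum_jc_j\sigma_j^2\int\kappa+o(1)\Bigr)\frac{f(t)}{\nu(t,\infty)^2}.
\]
By approximation and the bound $u\prec u_0$, this also holds for $\kappa(t)=e^{-\delta t}\mathbf 1_{t\ge0}$. For this function $U*\kappa=u$. \qed

\section{The renewal measure}\label{S5}

In this section and the next we assume the hypotheses of Theorem \ref{main}. Iterating (R2) gives $\alpha>0$ such that
\begin{equation}\label{inc}
h(xt)\prec x^\alpha h(t)\qquad(1/t\le x\le1).
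\end{equation}
Together with $1-e^{-x}\asymp\min(x,1)$, this yields
\begin{equation}\label{int}
\int_1^\infty\frac{e^{-t/R}}{m(t)}\,dt\prec h(R)\asymp\frac1{\Phi(1/R)}\asymp\wh U(1/R).
\end{equation}

\subsection{Three lemmas}
The first lemma is the usual reason why a cusp forces a non-arithmetic length spectrum; compare \cite{Dal}.

\begin{lem}\label{lattice}
If $\theta\ne0$, then $e^{i\theta|p|}$ has no limit as $p\to\infty$ in $P_j$.
\end{lem}

\begin{proof}
Let $(p_n)$ be a geodesic ray in a locally finite Cayley graph of $P_j$. Then $|p_n|\to\infty$. Since $p_n^{-1}o\to\xi_j$ and $B_j$ vanishes on $P_jo$, we have $|p_{n+1}|-|p_n|\to0$.
\end{proof}

\begin{lem}\label{spread}
Let $L$ be a positive measure with $L[t,t+1]\prec1/m(t)$ for $t\ge1$ and $\wh L(r)\asymp h(1/r)$ for $0<r\le1$. There is $c_0>0$ such that $|\wh L(r+i\theta)|\le(1-c_0)\wh L(r)$ whenever $|\theta|$ and $r/|\theta|$ are small enough.
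\end{lem}

\begin{proof}
Let $l=2\pi/|\theta|$. For $x\in\R$ and small $\varepsilon>0$, let $E$ be the set of $t$ for which $\theta t-x$ is within $\varepsilon$ of $2\pi\mathbb Z$. For $n\ge1$, its part in $[nl,(n+1)l]$ has measure $\prec(\varepsilon l+1)/m(nl)$. Also $L(-\infty,l]\prec\wh L(1/l)$. By \eqref{int},
\[
\int_Ee^{-rt}dL\prec h(l)+(\varepsilon+|\theta|)\,h(1/r).
\]
By \eqref{inc}, the integral is at most $\frac12\wh L(r)$ once $\varepsilon$, $|\theta|$ and $r/|\theta|$ are small. Then $\operatorname{Re}\bigl(e^{ix}\wh L(r+i\theta)\bigr)\le\frac12(1+\cos\varepsilon)\wh L(r)$ for every $x$.
\end{proof}

\begin{lem}\label{tauber}
Let $W$ be translation bounded and $\kappa\in C_c^\infty(\R)$. Let $R\to\infty$ along a sequence, and let $\Delta=\Delta_R$ be complex measures on $[-R,\infty)$.
\begin{enumerate}
\item Suppose that $\int e^{-t/R}d|\Delta|\prec h(R)$, and that $\wh\Delta(1/R+i\theta)=o(h(R))$ uniformly for bounded $\theta$. Then $\int_{-\infty}^{2R}|\Delta*W*\kappa|=o(Rh(R))$.
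\item For large $R$, $\ |(\Delta*W*\kappa)(R)|\prec\int_{-\infty}^{2R}\bigl(|\Delta*\kappa|+|\Delta*\kappa'|\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $W*\kappa$ and its derivative are bounded and supported in a right half-line. By Plancherel's theorem,
\[
\int(1+\theta^2)\,|\wh{W*\kappa}(1/R+i\theta)|^2d\theta\prec R.
\]
Splitting at $|\theta|=\Theta$ and using Plancherel's theorem again gives
\[
\|e^{-t/R}(\Delta*W*\kappa)\|_2^2\prec(o(1)+\Theta^{-2})\,Rh(R)^2.
\]
Since $\Theta$ is arbitrary, the Cauchy--Schwarz inequality finishes the proof.

(2) On an interval $I$ of length one, $\sup_I|\Delta*\kappa|\le\int_I(|\Delta*\kappa|+|\Delta*\kappa'|)$. Sum over such intervals.
\end{proof}

\subsection{Regularity of $V$}
The renewal measure satisfies the classical identities
\begin{equation}\label{scalar}
\int_{[0,t]}\nu(t-x,\infty)\,dV(x)=1\quad(t\ge0),\qquad t\,dV(t)=d(V*\omega*V)(t).
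\end{equation}
Both are checked by taking Laplace transforms.

\begin{prop}\label{renewal}
\begin{enumerate}
\item The measure $\omega*V$ is translation bounded. For $t\ge1$ we have $V[0,t]\asymp h(t)$ and $v(t)\prec1/m(t)$.
\item If $s\downarrow0$, $\theta$ is bounded and $|\theta|/s\to\infty$, then $\wh V(s+i\theta)=o(h(1/s))$.
\item If $R\to\infty$ and $y=o(R)$, then $v(R+y)=v(R)+o(1/m(R))$. For $\kappa\in C_c(\R)$ we have $(V*\kappa)(R)=v(R)\int\kappa+o(1/m(R))$.
\item $v(R)\succ1/m(R)$ for large $R$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{(1).} By (R1), $\omega[t-1,t]\prec\nu(t,\infty)$. So the first identity in \eqref{scalar} bounds $\omega*V$. Integrating that identity gives $V[0,t]\asymp h(t)$. The second identity then gives $tv(t)\prec h(t)$.

\textbf{(2).} Put $z=s+i\theta$. We may assume that $\theta\to\theta_0$. If $\theta_0\ne0$, then $\Phi(z)\to\Phi(i\theta_0)$, which has positive real part by Lemma \ref{lattice}. If $\theta_0=0$, put $r=\sqrt{s|\theta|}$. Lemma \ref{spread} gives $|\Phi(z+r)|\ge(1+c_0)\Phi(r)$, whereas $|\Phi(z+r)-\Phi(z)|\le\Phi(r)$. Hence $|\Phi(z)|\ge c_0\Phi(r)$. Finally $\Phi(r)/\Phi(s)\to\infty$ by \eqref{inc}.

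\textbf{(3).} Let $\Delta=V(\cdot+y)-V$, so that $\wh\Delta(z)=(e^{zy}-1)\wh V(z)$. On the line $z=1/R+i\theta$, the first factor is bounded, and tends to zero if $R|\theta|$ is bounded. Together with (2), this verifies the hypotheses of Lemma \ref{tauber}(1).

Put $W=\omega*V$. For $\kappa\in C_c^\infty(\R)$ and fixed $\varepsilon>0$, \eqref{scalar} and (1) give
\begin{equation}\label{self}
t\,(\Delta*\kappa)(t)=(\Delta*W*\kappa)(t)+o(h(R))\qquad(\varepsilon R\le t\le2R).
\end{equation}
So $\int_{\varepsilon R}^{2R}|\Delta*\kappa|=o(h(R))$. The integral over $(-\infty,\varepsilon R]$ is $O(\varepsilon^\alpha h(R))$. Therefore $\int_{-\infty}^{2R}|\Delta*\kappa|=o(h(R))$ for every such $\kappa$. Now Lemma \ref{tauber}(2) and \eqref{self} give $(\Delta*\kappa)(R)=o(1/m(R))$.

Taking $y$ constant, we see that every vague limit of the measures $m(R)V(R+\cdot)$ is a multiple of Lebesgue measure. For general $y=o(R)$, the measures $m(R)V(R+y+\cdot)$ have the same limit. Both claims follow.

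\textbf{(4).} Suppose that $m(R_n)v(R_n)\to0$. By (1) and (3), a subsequence of the functions $x\mapsto m(R_n)v(R_nx)$ converges locally uniformly on $(0,\infty)$ to a continuous function $v_\infty$. The open set $O=\{v_\infty>0\}$ does not contain $1$.

By (1) and \eqref{inc}, there is $C$ with $V[t/C,t]\succ h(t)$ for large $t$. So $O$ accumulates at $0$. Moreover \eqref{scalar} gives $th(t)\prec V[0,t]^2\,\omega[0,t]$, that is, $\omega[0,t]\succ m(t)$.

Let $x,x'\in O$. In $V*\omega*V$, restrict the first factor to $[(x-\varepsilon)R_n,xR_n]$ and $\omega$ to $[0,\varepsilon R_n]$, for a small fixed $\varepsilon$. By \eqref{scalar},
\[
R_n\,v((x+x')R_n)\succ\frac{R_n}{m(R_n)}\cdot m(R_n)\cdot\frac1{m(R_n)},
\]
so $x+x'\in O$. Now choose an interval $I\subset O\cap(0,1)$ and an element $x\in O$ smaller than its length. Then $1\in I+nx\subset O$ for some $n$, a contradiction.
\end{proof}

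\section{Proof of Main Theorem}\label{S6}

Put $\Delta_j^\varphi=H_j^\varphi-\sigma_j\mu(\varphi)V$. We show that this difference is small in three successively stronger senses: in Laplace transform, in mean, and pointwise.

\subsection{Comparison of Laplace transforms}

\begin{prop}\label{fourier}
As $s\down0$, $\ \wh{\Delta_j^\varphi}(s+i\theta)=o(\wh U(s))$ uniformly for bounded $\theta$.
\end{prop}

\begin{proof}
The holomorphic functions $\zeta\mapsto\Phi(s)\wh{\Delta_j^\varphi}(s\zeta)$ are locally bounded on $\operatorname{Re}\zeta>0$, since $\Phi$ is concave and increasing. They tend to zero on the positive axis, by Theorem \ref{poincare} and Lemma \ref{limit}. Vitali's theorem proves the claim when $|\theta|/s$ is bounded.

It remains to consider a sequence $z=s+i\theta\to i\theta_0$ with $|\theta|/s\to\infty$. We may assume that $M_z/\wh U(s)\to M$. By Proposition \ref{renewal}(2) and \eqref{HM}, it is enough to prove that $M=0$. Otherwise, Lemma \ref{limit} gives $\psi$ such that $M(\cdot\otimes\psi)=\rho\mu$ with $|\rho|=c>0$. By \eqref{HM} and the symmetry of $M$,
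\[
\frac{\wh{H_j^\psi}(z)}{\wh U(s)}\longrightarrow c_j:=\int\chi_je^{(\delta+i\theta_0)q_j}\rho\,d\mu,\qquad|c_j|\le c\,\sigma_j.
\]
Put $r=\sqrt{s|\theta|}$ and $\Phi_j(r)=\int(1-e^{-rt})\,d\nu_j$. By \eqref{inc}, $\|M_{z+r}\|=o(\wh U(s))$. So Lemma \ref{MS} gives, for every $\varphi\in C(\bX)$ with $\|\varphi\|_\infty\le1$,
\begin{equation}\label{key}
\Bigl|\int\varphi\rho\,d\mu\Bigr|\le\liminf\sum_j|c_j|\,\bigl|\wh{H_j^\varphi}(z+r)\bigr|\,\Phi_j(r).
\end{equation}
Here $|\wh{H_j^\varphi}(z+r)|\le(\sigma_j+o(1))\wh U(r)$, and $\sum_j\sigma_j^2\wh U(r)\Phi_j(r)\to1$.

\textbf{Case 1: $\theta_0=0$.} By \eqref{twist} and ergodicity, $\rho$ is constant. Lemma \ref{spread} applies to $H_j$ by Theorem \ref{coarse}(2). With $\varphi=1$, \eqref{key} becomes $c\le(1-c_0)c$, a contradiction.

\textbf{Case 2: $\theta_0\ne0$.} The supremum over $\varphi$ of the left side of \eqref{key} is $c$. Hence $|c_j|=c\,\sigma_j$ for some $j$. For this $j$, the function $\rho e^{i\theta_0q_j}$ is almost everywhere constant on $\{\chi_j>0\}$. Recall the identity
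\begin{equation}\label{cocycle}
2(g\xi|g\eta)=2(\xi|\eta)+B_\xi(g^{-1}o)+B_\eta(g^{-1}o).
\end{equation}
With \eqref{twist}, it shows that $\rho e^{i\theta_0q_j}$ is $P_j$-invariant. So this function is almost everywhere constant on $\Lambda$.

Take $g\notin P_j$ and put $\zeta=g^{-1}\xi_j$. By \eqref{twist} and \eqref{cocycle}, the function $2(\zeta|\eta)-q_j(\eta)$ is constant modulo $2\pi/\theta_0$ for almost all $\eta$. By continuity and full support, this holds on all of $\Lambda\setminus\{\zeta,\xi_j\}$. Put $\eta=p\zeta$ and let $p\to\infty$ in $P_j$. Then $(\zeta|p\zeta)\to(\zeta|\xi_j)$, and \eqref{cocycle} gives
\[
q_j(p\zeta)=q_j(\zeta)+|p|-2(p^{-1}o|\zeta)=|p|+o(1).
\]
So $e^{i\theta_0|p|}$ converges, contrary to Lemma \ref{lattice}.
\end{proof}

\subsection{Counting and equidistribution}
Proposition \ref{renewal} gives $v\asymp1/m$. Put $\mathcal E_F(t)=u_F(t)-v(t)\int F\,d\mu\,d\mu\,dt$. Statement (2) of the theorem says that $\mathcal E_F=o(1/m)$.

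For $F$ supported in a fixed compact set, Theorem \ref{coarse}(2) gives $|\mathcal E_F(t)|\prec\|F\|_\infty/m(t)$ for $t\ge1$. So it suffices to prove each of the estimates below for products $F=\varphi\otimes\psi\otimes\kappa$ with $\kappa\in C_c^\infty(\R)$.

By \eqref{Uw} and \eqref{UU}, the errors in Proposition \ref{local} are $O(\varepsilon_Ah(t))$ and $O_A(h(t)/m(t))$. As $m$ is unbounded, the total error is $o(h(t))$. By \eqref{scalar} and Proposition \ref{renewal}(3),
\[
t\,v(t)\int\kappa=\sum_j\sigma_j^2(V*\omega_j*V*\kappa)(t)+o(h(t)).
\]
Multiplying by $\mu(\varphi)\mu(\psi)$ and subtracting, we obtain
\begin{equation}\label{error}
t\,\mathcal E_F(t)=\sum_j\bigl((\Delta_j^\varphi*W_j+\Delta_j^\psi*W_j')*\kappa\bigr)(t)+o(h(t)),
\end{equation}
where $W_j=\omega_j*H_j^\psi$ and $W_j'=\sigma_j\mu(\varphi)\,\omega_j*V$. These measures are translation bounded, by \eqref{Uw} and Proposition \ref{renewal}(1).

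\textbf{Step 1: an estimate in mean.} Proposition \ref{fourier}, Lemma \ref{tauber}(1) and \eqref{error} give $\int_{\varepsilon R}^{2R}|\mathcal E_F|=o(h(R))$. The integral over $(-\infty,\varepsilon R]$ is $O(\varepsilon^\alpha h(R))$. Hence, for every $F$,
\begin{equation}\label{mean}
\int_{-\infty}^{2R}|\mathcal E_F|=o(h(R)).
\end{equation}

\textbf{Step 2: the pointwise estimate.} Given $\varphi$ and $\kappa$, consider
\[
F_j(x,y,t)=\varphi(x)\chi_j(y)e^{\delta q_j(y)}\kappa(t+q_j(y)),
\]
whose integral is $\sigma_j\mu(\varphi)\int\kappa$. As in \eqref{HM}, we have $H_j^\varphi*\kappa=u_{F_j}+o(1/m)$. Therefore $\Delta_j^\varphi*\kappa=\mathcal E_{F_j}+o(1/m)$. By \eqref{mean} and \eqref{int},
\[
\int_{-\infty}^{2R}|\Delta_j^\varphi*\kappa|=o(h(R))\qquad\text{for all }\varphi,\kappa.
\]
Now Lemma \ref{tauber}(2) shows that the right side of \eqref{error} is $o(h(R))$ at $t=R$. This proves statement (2).

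Statement (1) follows by approximating $F(x,y,t)=e^{-\delta t}\mathbf 1_{t\ge0}$, for which $u_F=u$. The part $t>A$ contributes $e^{-\delta A}u(R-A)\prec e^{-\delta A}/m(R)$ for large $R$.

\subsection{Mixing}
Give a line $\gamma\in SX$ from $\xi$ to $\eta$ the coordinates $(\xi,\eta,\tau)$, where $\tau=-B_\eta(\gamma(0))$. Extend $\Psi_1,\Psi_2$ to continuous functions on $\bX\times\bX\times\R$, with compact supports on which the Gromov product is bounded. Substituting $g\eta$ for $\eta$, the term of $g$ in statement (3) becomes
\begin{multline*}
e^{-\delta|g|}\int\Psi_1(\xi,g\eta,\tau)\,\Psi_2\bigl(g^{-1}\xi,\eta,\tau+R-|g|+2(g^{-1}o|\eta)\bigr)\\
\times e^{2\delta(\xi|g\eta)+2\delta(g^{-1}o|\eta)}\,d\mu(\xi)\,d\mu(\eta)\,d\tau.
\end{multline*}
Replace $g\eta$ by $go$ and $g^{-1}\xi$ by $g^{-1}o$. The sum over $g$ becomes $u_F(R)$, where
\[
F(x,y,t)=\int\Psi_1(\xi,x,\tau)\Psi_2\bigl(y,\eta,\tau+t+2(y|\eta)\bigr)e^{2\delta(\xi|x)+2\delta(y|\eta)}d\mu(\xi)\,d\mu(\eta)\,d\tau.
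\]
The integral of $F$ is $\mathfrak m(\Psi_1)\mathfrak m(\Psi_2)$.

It remains to bound the cost of the replacement. Where the original integrand is nonzero, the line from $\xi$ to $g\eta$ passes near $o$ at time $0$ and near $go$ at time $R$. So wherever either integrand is nonzero, $(\xi|go)$, $(g^{-1}o|\eta)$, $\tau$ and $R-|g|$ are bounded. There $(g\eta|go)$ and $(g^{-1}\xi|g^{-1}o)$ equal $R+O(1)$. By uniform continuity, the cost is $o(U[R-C,R+C])=o(v(R))$. Thus statement (3) follows from (2). \qed

\section{Closed geodesics and examples}\label{S7}

\subsection{Proof of Corollary \ref{regvar}}
The function $m_\nu\asymp m$ has index $1-\beta$, so (R2) holds. Karamata's theorem gives $\Phi(s)\sim\Gamma(2-\beta)\,s\,m_\nu(1/s)$, and then $V[0,t]\sim1/(\Gamma(1+\beta)\Phi(1/t))$. By Proposition \ref{renewal}(3), we may compute $v(t)$ by averaging over $[t,(1+\varepsilon)t]$ and letting $\varepsilon\to0$. Thus
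\begin{equation}\label{vasym}
v(t)\sim\frac{\beta V[0,t]}t\sim\frac1{\Gamma(\beta)\Gamma(2-\beta)m_\nu(t)},
\end{equation}
which proves the first claim. Now let $G$ be torsion-free, and write $\ell(g)$ for translation length.

\textbf{Step 1: double cosets.} The group $P_j\times P_j$ acts freely on $G\setminus P_j$, because an element of $P_j$ fixing a second boundary point has finite order. Choose a set $\mathcal C_j$ of double coset representatives $c\notin P_j$ with $c\xi_j,c^{-1}o\in K_j$. Each $P_j$-conjugacy class in $G\setminus P_j$ contains exactly one element $cp$ with $c\in\mathcal C_j$ and $p\in P_j$.

By \eqref{cocycle}, the number
\[
\lambda(c)=|c|-q_j(c^{-1}o)-q_j(c\xi_j)
\]
depends only on the double coset. Put $L_j=\sum_{c\in\mathcal C_j}e^{-\delta\lambda(c)}\dirac{\lambda(c)}$. We may instead sum over all $c\notin P_j$ with weight $\chi_j(c\xi_j)\chi_j(c^{-1}o)$. Apply Theorem \ref{main}(2) to
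\[
F(x,y,t)=\chi_j(x)\chi_j(y)e^{\delta(q_j(x)+q_j(y))}\kappa\bigl(t+q_j(x)+q_j(y)\bigr).
\]
It gives $(L_j*\kappa)(t)=(\sigma_j^2\int\kappa+o(1))\,v(t)$ for $\kappa\in C_c(\R)$.

\textbf{Step 2: the axis of $g=cp$.} If $g$ is hyperbolic, let $e_j(g)$ be the time its axis spends in $Y_j$. For all $x\in X$ we have $B_j(x)+B_j(c^{-1}x)\ge\lambda(c)$. So $d(Y_j,gY_j)\ge\lambda(c)\ge|c|-4D$. If the axis meets $Y_j$, then
\[
e_j(g)+d(Y_j,gY_j)\le\ell(g)\le|c|+|p|.
\]
In all cases, therefore, $e_j(g)\le|p|+4D$.

Let $p\to\infty$. Lemma \ref{add} gives, uniformly in $c$,
\[
|g|=\lambda_j(c)+|p|+o(1),\qquad2(go|g^{-1}o)=q_j(c\xi_j)+o(1).
\]
The second quantity is bounded, so $\bigcup_ng^n[o,go]$ is a uniform quasigeodesic. Hence $g$ is hyperbolic, its axis passes near $o$ and $g^{-1}o$, and its attracting point $g^+$ satisfies $(go|g^+)\to\infty$. It follows that
\[
\ell(g)=|g|-2(g^{-1}o|g^+)=\lambda(c)+|p|+o(1).
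\]
By \eqref{Vshape} applied to $[g^{-1}o,o]$, we also have $e_j(g)\ge|p|-C$. So $e_j(cp)=|p|+O(1)$ whenever $cp$ is hyperbolic.

\textbf{Step 3: the count.} Let $g$ be hyperbolic with primitive root $g_0$. The $P_j$-conjugacy classes inside the conjugacy class $[g]$ correspond to the $\langle g_0\rangle$-orbits of horoballs in $GY_j$. So the numbers $e_j(cp)$ with $cp\in[g]$ are the lengths of the excursions of the closed geodesic of $g_0$.

Let $n(g)$ be the number of conjugates of $g$ whose axis passes within $D$ of $o$. By (H1), the thick time of this closed geodesic and its number of nonempty excursions are both $O(n(g))$. By Step 2,
\[
\ell(g_0)=\sum_j\ \sum_{cp\in[g],\ |p|>A}|p|+O_A(n(g)).
\]
Put $\Pi=\sum_{[g]}\ell(g_0)e^{-\delta\ell(g)}\dirac{\ell(g)}$. The conjugates counted by $n(g)$ move $o$ by $\ell(g)+O(1)$. So the error terms contribute $O_A(1/m(t))$ to $(\Pi*\kappa)(t)$. The measures $L_j*\omega_j$ are translation bounded by \eqref{Uw}. Letting $t\to\infty$ and then $A\to\infty$, we get
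\[
(\Pi*\kappa)(t)=\sum_j\int(L_j*\kappa)(t-x)\,d\omega_j(x)+o(1).
\]
By (R1), the range $x\ge(1-\varepsilon)t$ contributes $O(T(t)h(\varepsilon t))=O(\varepsilon^\alpha)$. On the remaining range we use Step 1, \eqref{vasym}, and
\[
\frac{\omega[0,yt]}{m_\nu(t)}=\frac{m_\nu(yt)-yt\,\nu(yt,\infty)}{m_\nu(t)}\longrightarrow\beta y^{1-\beta}\qquad(y>0).
\]
For $\beta<1$, the limit of $(\Pi*\kappa)(t)$ is therefore $\int\kappa$ times
\[
\frac{\beta(1-\beta)}{\Gamma(\beta)\Gamma(2-\beta)}\int_0^1y^{-\beta}(1-y)^{\beta-1}dy=\beta.
\]
For $\beta=1$, the rescaled measures $\omega$ converge to $\dirac0$, and the factor is $1$.

Thus $\Pi(t+\cdot)$ converges vaguely to $\beta$ times Lebesgue measure. In particular $\Pi$ is translation bounded. So there are only $O(Re^{\delta R/2})$ non-primitive classes of length at most $R$, and
\[
\pi(R)\sim\int_1^R\frac{e^{\delta t}}t\,d\Pi(t)\sim\beta\,\frac{e^{\delta R}}{\delta R}.\qquad\qed
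\]

\subsection{Proof of Theorem \ref{examples}}
We deform the cusps as in \cite{DOP,Pei,DPPS}, and use Lemma \ref{criterion} to find a critical parameter.

\textbf{Step 1: the metrics.} Write each cusp as $dt^2+e^{-2t}g_{\rm flat}$ for $t\ge0$, and choose $o$ outside the cusps. Fix a smooth convex function $\varrho$ which vanishes on $(-\infty,0]$, eventually has slope $1$, and satisfies $\varrho''\le1/100$. For $t_0\ge1$ and $x\in[1,3]$, replace $e^{-2t}$ by $e^{-2y(t)}$, where
\[
y(t)=t+(x-1)\varrho(t-t_0)-\frac{1+\beta}{n-1}\log\Bigl(1+\frac{\varrho(t-t_0)}K\Bigr).
\]
For a large fixed $K$ we have $0.9\le y'\le3$ and $|y''|\le0.1$. The sectional curvatures lie between $-y'^2$ and $-y'^2+y''$, hence in $[-10,-0.7]$. The volume is finite. The thick part is unchanged, so Lemma \ref{mark}(1) and Lemma \ref{criterion} hold with one constant for all these metrics.

\textbf{Step 2: parabolic growth.} Consider a geodesic excursion from the horosphere $t=0$ which reaches height $t$. By Clairaut's relation, its length and the flat distance between its endpoints are
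\[
2\int_0^t\frac{d\tau}{\sqrt{1-e^{2y(\tau)-2y(t)}}}\qquad\text{and}\qquad2\int_0^t\frac{e^{2y(\tau)-y(t)}\,d\tau}{\sqrt{1-e^{2y(\tau)-2y(t)}}}.
\]
For $t\ge1$ these are $2t+O(1)$ and $\asymp e^{y(t)}$, uniformly in the parameters. For fixed parameters $y'\to x$, and dominated convergence improves the estimates to $2t+c+o(1)$ and $(c'+o(1))e^{y(t)}$.

Put $\delta_x=(n-1)x/2$. Counting orbit points in the flat horosphere gives
\[
N_{P_j}(R)\asymp e^{(n-1)y(R/2)}\ \text{ uniformly},\qquad N_{P_j}(R)\sim c_je^{\delta_xR}R^{-1-\beta}.
\]
Here we used that a change of basepoint alters $|p|$ by a constant plus $o(1)$, as in Lemma \ref{add}. The bound $N_{P_j}(R)\prec e^{\delta_xR}R^{-1-\beta}$ is uniform in $t_0$ when $x=3$, and uniform in $x$ when $t_0$ is fixed. Each $|g|$ depends continuously on the parameters. So along either family, $S_{\delta_x}(\tau)$ is upper semicontinuous for fixed $\tau$. This includes the endpoint $t_0=\infty$, which is the hyperbolic metric.

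\textbf{Step 3: a critical parameter.} The hyperbolic Poincar\'e series converges at $\delta_3>n-1$. By Lemma \ref{criterion} and Step 2, the same is true for $x=3$ and a large $t_0$, which we now fix. Let $I_1$ be the set of $x$ for which the Poincar\'e series converges at $\delta_x$. It contains $3$, and it is open in $[1,3]$ for the same reason.

Let $I_2$ be the set of $x$ for which $\delta>\delta_x$. The constants in the proof of Lemma \ref{mark}(2) are locally uniform in $x$. So is the bound $N_G(R)\le Ce^{\delta R}$ of Proposition \ref{conv}. It follows that $\delta$ is lower semicontinuous in $x$, and $I_2$ is open.

To see that $1\in I_2$, give the sphere $\partial X$ the visual metric $e^{-0.8(\xi|\eta)}$. Its Hausdorff dimension is at least $n-1$. Apart from the countably many parabolic points, it is covered infinitely often by the shadows of balls of a fixed radius about the points $go$. These have diameter $\prec e^{-0.8|g|}$, so $\delta\ge0.8(n-1)>\delta_1$.

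The sets $I_1$ and $I_2$ are disjoint, so by connectedness some $x\in[1,3]$ lies in neither. For this $x$ we have $\delta=\delta_x$, and $G$ is divergent. By Step 2, (R1) holds, $\nu(t,\infty)\sim ct^{-\beta}$, and the DOP condition fails. After rescaling to curvature at most $-1$, Corollary \ref{regvar} completes the proof. \qed

\end{document}
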